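\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\hA}{\widehat A}
\newcommand{\rng}{\operatorname{rng}}

\begin{document}

\title[Wigner's theorem over arbitrary $C^*$-algebras]
{Wigner's unitary-antiunitary theorem for Hilbert modules over arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E,F$ be Hilbert modules over an arbitrary $C^*$-algebra $A$. We determine all functions $T:E\to F$ which preserve the absolute value of the inner product. Every such function is a scalar phase-function times an $A$-linear isometry if and only if $A$ is prime and different from $\C$. Over von Neumann algebras the phases are central unitaries. In general, $E$ has to be twisted by a line bundle over the spectrum of $A$, and a conjugate-linear part may occur over a commutative ideal. The twist is unavoidable even for bijections of finitely generated modules over algebras of matrix-valued continuous functions.
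\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\T$ denote the unit circle. We use Wigner's theorem in the following form, in which surjectivity is not required \cite{Bar,Rat,Geh}. If a function $\tau:H\to K$ between complex Hilbert spaces satisfies
\[
|\la \tau\xi,\tau\eta\ra|=|\la \xi,\eta\ra| \qquad (\xi,\eta\in H),
\]
then there is a linear or conjugate-linear isometry $V:H\to K$ such that $\tau\xi\in\T V\xi$ for every $\xi\in H$.

Moln\'ar \cite{Mol1,Mol2} carried this theorem over to Hilbert modules over $A=M_d(\C)$, $d>1$. He proved that a self-map of such a module which preserves the absolute value of the inner product is a scalar phase-function times an $A$-linear isometry. He also obtained this conclusion for surjective maps on a unital prime $C^*$-algebra, regarded as a module over itself \cite[Theorem 2]{Mol1}. Baki\'c and Gulja\v s extended the result to all modules over $K(H)$ \cite{BG1}, and then to all modules over $C^*$-algebras $A$ with $K(H)\subset A\subset B(H)$ \cite{BG2}, where $\dim H>1$. The latter is the most general result known to us; the lack of a theorem for general $A$ is pointed out at the end of \cite{CIMS}. Here we solve the problem with no assumption on the algebra, the modules or the map.

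Throughout, $A$ is a nonzero $C^*$-algebra, ideals are closed and two-sided, and $E,F$ are right Hilbert $A$-modules with inner products $[.,.]$. All inner products are linear in the second variable. (The left modules of \cite{Mol2} become right modules on setting $x\cdot a=a^*x$.) A function $T:E\to F$ is called a \emph{Wigner map} if
\begin{equation}\label{E:W}
|[Tx,Ty]|=|[x,y]| \qquad (x,y\in E),
\end{equation}
where $|a|=(a^*a)^{1/2}$. An \emph{$A$-isometry} is a map $U:E\to F$ with $[Ux,Uy]=[x,y]$ for all $x,y$. Such a map is automatically linear and satisfies $U(xa)=(Ux)a$.

Our first result finds the exact range of validity of Moln\'ar's theorem. Recall that $A$ is \emph{prime} if any two nonzero ideals of $A$ have nonzero intersection.

\begin{theorem}\label{T:prime}
The following are equivalent.
\begin{itemize}
\item[(i)] $A$ is prime and is not isomorphic to $\C$.
\item[(ii)] For every Wigner map $T:E\to F$ between Hilbert $A$-modules there are an $A$-isometry $U:E\to F$ and a function $\varphi:E\to\T$ such that
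\[
Tx=\varphi(x)Ux \qquad (x\in E).
\]
\item[(iii)] Statement {\rm (ii)} holds whenever $E=F$.
\end{itemize}
\end{theorem}

The algebras in \cite{BG1,BG2,Mol2} are prime. So are all simple $C^*$-algebras and all factors, which in general contain no minimal projections.

For other algebras the phase has to vary over the spectrum $\hA$. We fix an irreducible representation $\pi:A\to B(H_\pi)$ in each class of $\hA$, and give $\hA$ the Jacobson topology. Let $E_\pi=E\ot_\pi H_\pi$ be the induced Hilbert space. Each $x\in E$ defines an operator $x(\pi):H_\pi\to E_\pi$, $\xi\mapsto x\ot\xi$. The ranges of these operators span a dense subspace, and
\[
x(\pi)^*y(\pi)=\pi([x,y]),\qquad (xa)(\pi)=x(\pi)\pi(a).
\]
The sets $O_x=\{\pi: x(\pi)\neq0\}$ and $O_E=\bigcup_{x}O_x$ are open. For a bounded continuous function $g$ on $O_x$, let $g\cdot x$ be the element of $E$ which equals $g(\pi)x(\pi)$ on $O_x$ and vanishes elsewhere.

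Let $L$ be a Hermitian line bundle over $O_E$. By a \emph{unit section} we mean a continuous section whose values have norm one. The \emph{twisted module} $L\ot E$ is the Hilbert $A$-module generated by elements $s\ot x$, where $x\in E$ and $s$ is a bounded continuous section of $L$ over $O_x$, with
\begin{equation}\label{E:twist}
\pi([s\ot x,t\ot y])=\la s(\pi),t(\pi)\ra\,\pi([x,y]) \qquad(\pi\in\hA).
\end{equation}
The right-hand side is read as $0$ off $O_x\cap O_y$. The existence of $g\cdot x$ and of $L\ot E$ is checked at the beginning of Section 2.

For a closed set $Z\subset\hA$, put $J=\bigcap_{\pi\in Z}\ker\pi$, $A_Z=A/J$ and $E_Z=E/EJ$. Then $E_Z$ is a Hilbert $A_Z$-module, and we write $x|_Z$ for the class of $x$. If $Z$ consists of one-dimensional representations, then $A_Z$ is commutative. In this case we also have the conjugate module $\ol{E_Z}$, in which $\ol m a=\ol{ma^*}$ and $[\ol m,\ol n]=[n,m]$.

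We say that $T:E\to F$ is \emph{of unitary type on $Z$} if there are a Hermitian line bundle $L$ over $Z\cap O_E$, an $A_Z$-isometry $U:L\ot E_Z\to F_Z$ and, for each $x\in E$, a unit section $\varphi(x)$ of $L$ over $Z\cap O_x$, such that
\[
(Tx)|_Z=U(\varphi(x)\ot x|_Z) \qquad (x\in E).
\]
If $A_Z$ is commutative and this holds with $\ol{E_Z}$ and $\ol{x|_Z}$ in place of $E_Z$ and $x|_Z$, then $T$ is \emph{of antiunitary type on $Z$}. Our main result is the following.

\begin{theorem}\label{T:main}
Let $A$ be any $C^*$-algebra. A function $T:E\to F$ is a Wigner map if and only if there is an open set $\Omega\subset\hA$, consisting of one-dimensional representations, such that $T$ is of unitary type on $\hA\setminus\Omega$ and of antiunitary type on $\ol\Omega$.

If $A$ has no nonzero commutative ideal, then the Wigner maps are exactly the maps
\begin{equation}\label{E:form}
Tx=U(\varphi(x)\ot x) \qquad (x\in E),
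\end{equation}
where $L$ is a Hermitian line bundle over $O_E$, $U:L\ot E\to F$ is an $A$-isometry and $\varphi(x)$ is a unit section of $L$ over $O_x$. In this case, moreover:
\begin{itemize}
\item[(a)] $L$ is determined by $T$ up to isomorphism. As $F$ and $T$ vary, the bundles which occur are precisely those which are trivial over every $O_x$.
\item[(b)] $L$ is trivial if and only if there are an $A$-isometry $U_0:E\to F$ and continuous functions $\psi(x):O_x\to\T$ such that
\begin{equation}\label{E:untwisted}
Tx=\psi(x)\cdot U_0x \qquad (x\in E).
\end{equation}
\end{itemize}
\end{theorem}

For instance, $L$ must be trivial if $O_x=O_E$ for some $x$. This happens for $E=A$ and for $E=\ell^2(A)$ when $A$ is $\sigma$-unital.

For a large class of algebras the twist disappears for all modules. A topological space is \emph{extremally disconnected} if the closure of each open set is open; no separation axiom is assumed. The spectra of prime $C^*$-algebras and of von Neumann algebras have this property. We denote the multiplier algebra by $M(A)$.

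\begin{theorem}\label{T:central}
Let $\hA$ be extremally disconnected. A function $T:E\to F$ is a Wigner map if and only if
\begin{equation}\label{E:central}
Tx=(Ux)\varphi(x) \qquad (x\in E),
\end{equation}
where each $\varphi(x)$ is a central unitary of $M(A)$, and $U:E\to F$ is an additive map with
\[
[Ux,Uy]=(1-p)[x,y]+p[y,x] \qquad (x,y\in E)
\]
for some central projection $p\in M(A)$ such that $pA$ is commutative.

Conversely, if $A$ is separable and every Wigner map $A\to A$ has this form, then $\hA$ is extremally disconnected.
\end{theorem}

Over commutative algebras the need for a twist is easy to see. If $E$ is the module of sections of a nontrivial Hermitian line bundle over a compact space $X$, then $x\mapsto|x|$ is a Wigner map from $E$ into $C(X)$. One might expect this to be a commutative phenomenon, like the antiunitaries, so that \eqref{E:untwisted} would always hold when $A$ has no one-dimensional representations. This is false.

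\begin{theorem}\label{T:example}
For every $d\geq2$ there is a compact metric space $X$ such that $A=C(X,M_d(\C))$ has the following properties.
\begin{itemize}
\item[(a)] There are finitely generated projective Hilbert $A$-modules $E,F$ which admit a bijective Wigner map $E\to F$ but no $A$-isometry $E\to F$.
\item[(b)] There are a finitely generated projective Hilbert $A$-module $E$ and a bijective Wigner map $T:E\to E$ which is not of the form \eqref{E:untwisted}.
\end{itemize}
\end{theorem}

We apply the classical theorem in each irreducible representation and then glue the results together. Lemma \ref{L:sandwich} makes this possible without minimal projections or surjectivity. Two devices come from \cite{Mol1,Mol2}: linearizing an identity in $cc^*$, and the use of locally linearly dependent operators. Separating the linear from the conjugate-linear case by a triple product of inner products is due to Bargmann \cite{Bar}. Twisting by line bundles over the spectrum is familiar from the theory of Picard groups \cite{Rae}. Central multipliers play a related role for linear orthogonality preservers of Hilbert modules in \cite{LNW}.

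\section{Proofs}

Besides Wigner's theorem, we use three standard facts about a $C^*$-algebra $B$ (see \cite{Ped,RW}).
\begin{itemize}
\item[(K)] \emph{Kadison's transitivity theorem.} If $B$ acts irreducibly on $H$, $R\in B(H)$ and $H_0\subset H$ is a finite-dimensional subspace, then some $b\in B$ agrees with $R$ on $H_0$. If $R$ is self-adjoint, then $b$ can be chosen self-adjoint.
\item[(P)] The map $\omega\mapsto\pi_\omega$ from the pure states of $B$, with the weak* topology, onto $\widehat B$ is continuous and open.
\item[(DH)] \emph{The Dauns--Hofmann theorem.} For $g\in C_b(\widehat B)$ and $b\in B$ there is a unique $g\cdot b\in B$ with $\pi(g\cdot b)=g(\pi)\pi(b)$ for all $\pi\in\widehat B$. This identifies $C_b(\widehat B)$ with the centre of $M(B)$.
\end{itemize}

Let $O\subset\hA$ be open and let $a\in A$ vanish off $O$. Then $a$ lies in the ideal with spectrum $O$, so (DH) defines $g\cdot a\in A$ for $g\in C_b(O)$. Every $x\in E$ can be written as $w[w,w]$ \cite[Proposition 2.31]{RW}, and then $O_w=O_x$. The element $g\cdot x=w\,(g\cdot[w,w])$ has the property required in Section 1.

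To construct $L\ot E$, regard $s\ot x$ as the field of operators
\[
s(\pi)\ot x(\pi):H_\pi\to L_\pi\ot E_\pi,
\]
taken to be zero off $O_x$. The linear span of these fields is a right $A$-module under the pointwise operations. Since $[x,y]$ vanishes off $O_x\cap O_y$, the element $\la s,t\ra\cdot[x,y]$ of $A$ exists. Hence the formula $\pi([f,f'])=f(\pi)^*f'(\pi)$ defines an $A$-valued inner product on the span, and it satisfies \eqref{E:twist}. The completion is $L\ot E$.

For a Wigner map $T$, equation \eqref{E:W} gives
\begin{equation}\label{E:W2}
[Tx,Ty][Ty,Tx]=[x,y][y,x],\qquad [Tx,Tx]=[x,x].
\end{equation}
In particular $O_{Tx}=O_x$. For Hilbert space vectors $\xi,\eta$, we write $\eta\xi^*$ for the operator $\zeta\mapsto\la\xi,\zeta\ra\eta$.

\begin{lemma}\label{L:trans}
Let $\pi\in O_E$.
\begin{itemize}
\item[(i)] Every linear map from a finite-dimensional subspace of $H_\pi$ into $E_\pi$ is the restriction of some $x(\pi)$, $x\in E$.
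\item[(ii)] For unit vectors $\xi\in H_\pi$ and $\eta\in E_\pi$ there are $u\in E$ and a self-adjoint $e\in A$ such that
\[
\|u\|\leq1,\qquad [u,u]e=e,\qquad \pi(e)\xi=\xi,\qquad u(\pi)\xi=\eta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The linking algebra of $E$ acts on $E_\pi\oplus H_\pi$ by the matrices
\[
\begin{pmatrix} k & v(\pi)\\ w(\pi)^* & \pi(a)\end{pmatrix},
\]
where $v,w\in E$, $a\in A$, and $k$ lies in the closed span of the operators $x(\pi)y(\pi)^*$. An operator commuting with all these matrices commutes with the projection onto $H_\pi$. So it has the form $S\oplus\lam I$ with $\lam\in\C$, and $Sx(\pi)=\lam x(\pi)$ for all $x$. Thus $S=\lam I$, and the action is irreducible. Now (i) follows from (K).

For (ii), apply (K) to the self-adjoint operator $\eta\xi^*+\xi\eta^*$ and the span of $\xi$ and $\eta$. We get $v\in E$ with $v(\pi)\xi=\eta$ and $v(\pi)^*\eta=\xi$. Put $h=[v,v]$, so that $\pi(h)\xi=\xi$. For $t\geq0$ let
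\[
g(t)=\max(t,1/2)^{-1/2},\qquad k(t)=\max(2t-1,0).
\]
Set $u=vg(h)$, where $g(h)$ is taken in the unitization, and $e=k(h)$. The four assertions follow from $tg(t)^2=\min(2t,1)$, $tg(t)^2k(t)=k(t)$ and $g(1)=k(1)=1$.
\end{proof}

\begin{lemma}\label{L:sandwich}
Let $T:E\to F$ be a Wigner map. Suppose that $u\in E$ and $e=e^*\in A$ satisfy $\|u\|\le1$ and $[u,u]e=e$. Then
\[
[Tx,Tu]\,ebe\,[Tu,Tx]=[x,u]\,ebe\,[u,x] \qquad (x\in E,\ b\in A).
\]
\end{lemma}

\begin{proof}
Let $c\in A$, $a=ec$ and $y=ua$. Then $[u,y]=a$ and $[y,y]=a^*a$. Put $a'=[Tu,Ty]$. By \eqref{E:W2} we have $a'^*a'=a^*a$ and $a'a'^*=aa^*$. Therefore
\[
[Ty-(Tu)a',\,Ty-(Tu)a']=a^*a-2a'^*a'+a'^*[u,u]a'\leq0,
\]
which means that $Ty=(Tu)a'$. For every $x\in E$ it follows that
\begin{align*}
[Tx,Tu]\,aa^*\,[Tu,Tx]&=[Tx,Ty][Ty,Tx]\\
&=[x,y][y,x]=[x,u]\,aa^*\,[u,x].
\end{align*}
This is the assertion for $b=cc^*$, and such elements span $A$.
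\end{proof}

The next lemma solves the problem in a single irreducible representation.

\begin{lemma}\label{L:fibre}
Let $T:E\to F$ be a Wigner map and let $\pi\in O_E$. There is a function $\lam_\pi:E\to\T$ such that either
\begin{equation}\label{E:lin}
\pi([Tx,Ty])=\ol{\lam_\pi(x)}\lam_\pi(y)\,\pi([x,y]) \qquad(x,y\in E),
\end{equation}
or $\dim H_\pi=1$, $\dim E_\pi\geq2$ and
\begin{equation}\label{E:anti}
\pi([Tx,Ty])=\ol{\lam_\pi(x)}\lam_\pi(y)\,\pi([y,x]) \qquad(x,y\in E).
\end{equation}
\end{lemma}

\begin{proof}
In this proof we write $x$ for $x(\pi)$ and $x'$ for $(Tx)(\pi)$. Fix a unit vector $\xi\in H_\pi$. For each unit vector $\eta\in E_\pi$ choose $u=u_\eta$ and $e$ as in Lemma \ref{L:trans}(ii), and set $\tau\eta=u_\eta'\xi\in F_\pi$.

Apply $\pi$ to the identity of Lemma \ref{L:sandwich}. Since $\pi(A)$ is weakly dense in $B(H_\pi)$, we may replace $\pi(b)$ by $\xi\xi^*$. As $\pi(e)\xi=\xi$, the result is
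\[
(x'^*\tau\eta)(x'^*\tau\eta)^*=(x^*\eta)(x^*\eta)^*.
\]
Thus $x'^*\tau\eta\in\T\,x^*\eta$ for every $x\in E$. Take $x=u_\zeta$ for a unit vector $\zeta\in E_\pi$, and form the inner product with $\xi$. We obtain
\[
|\la\tau\zeta,\tau\eta\ra|=|\la\zeta,\eta\ra|.
\]
Extend $\tau$ to $E_\pi$ by positive homogeneity. Wigner's theorem gives a linear or conjugate-linear isometry $V:E_\pi\to F_\pi$ with $\tau\eta\in\T V\eta$. If $\dim E_\pi=1$, we can and do take $V$ linear. We now have
\begin{equation}\label{E:local}
x'^*V\eta\in\T\,x^*\eta \qquad (x\in E,\ \eta\in E_\pi).
\end{equation}

Fix $x$. By \eqref{E:local}, $x'^*V$ vanishes on $\ker x^*$, so $x'^*V=Dx^*$ for a map $D$ on $\rng x^*$. This map is linear or conjugate-linear according as $V$ is, and $D\zeta\in\T\zeta$ for all $\zeta\in\rng x^*$. If $\zeta_1,\zeta_2$ are linearly independent, then evaluating $D$ at $\zeta_1+\zeta_2$ shows that $D$ multiplies both by the same number. Hence $D$ is a unimodular multiple of the identity whenever $\dim\rng x^*\geq2$. If $V$ is linear, this is also true when $\dim\rng x^*\leq1$.

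Suppose that $V$ is linear. Taking adjoints, we find $\lam_\pi(x)\in\T$ with $V^*x'=\lam_\pi(x)x$. For $\zeta\in H_\pi$ we then have $\|V^*x'\zeta\|=\|x\zeta\|=\|x'\zeta\|$, so $x'\zeta\in\rng V$. Consequently $x'=\lam_\pi(x)Vx$, and \eqref{E:lin} follows.

Suppose that $V$ is conjugate-linear, so that $\dim E_\pi\geq2$. If $\dim H_\pi\geq2$, then Lemma \ref{L:trans}(i) provides an $x$ of rank at least two. The corresponding $D$ would be conjugate-linear and also a nonzero multiple of the identity, which is impossible. Hence $H_\pi=\C\xi$. For $x\in E$ and $\eta=x\xi$, formula \eqref{E:local} gives
\[
|\la x'\xi,V\eta\ra|=|\la x\xi,\eta\ra|=\|x'\xi\|\,\|V\eta\|.
\]
By the equality case of the Schwarz inequality, $x'\xi=\lam_\pi(x)V(x\xi)$ for some $\lam_\pi(x)\in\T$. This gives \eqref{E:anti}.
\end{proof}

The numbers $\lam_\pi(x)$ need not depend continuously on $\pi$, but their ratios do. To see this we use the following observation.

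\begin{lemma}\label{L:cont}
Let $B$ be a $C^*$-algebra and $a,b\in B$. Suppose that $c$ is a complex function on $G=\{\pi\in\widehat B:\pi(a)\neq0\}$ with $\pi(b)=c(\pi)\pi(a)$ for $\pi\in G$. Then $c$ is continuous.
\end{lemma}

\begin{proof}
The pure states $\omega$ with $\omega(a^*a)>0$ form an open set $P$, whose image under $\omega\mapsto\pi_\omega$ is $G$. On $P$ the function
\[
\omega\mapsto c(\pi_\omega)=\omega(a^*b)/\omega(a^*a)
\]
is continuous. So the preimage under $c$ of an open set is the image of an open subset of $P$. It is open by (P).
\end{proof}

\begin{lemma}\label{L:glue}
Let $T:E\to F$ be a Wigner map and let $Z\subset\hA$ be closed. If \eqref{E:lin} holds for every $\pi\in Z\cap O_E$, with suitable functions $\lam_\pi:E\to\T$, then $T$ is of unitary type on $Z$. If $A_Z$ is commutative and \eqref{E:anti} holds for every $\pi\in Z\cap O_E$, then $T$ is of antiunitary type on $Z$.
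\end{lemma}

\begin{proof}
In the first case put $N=E_Z$ and $x^\sharp=x|_Z$. In the second put $N=\ol{E_Z}$ and $x^\sharp=\ol{x|_Z}$. For $\pi\in Z\cap O_x\cap O_y$ let $c_{xy}(\pi)=\ol{\lam_\pi(x)}\lam_\pi(y)$. In both cases
\begin{equation}\label{E:cocycle}
\pi([Tx,Ty])=c_{xy}(\pi)\,\pi([x^\sharp,y^\sharp]).
\end{equation}
By Lemma \ref{L:cont}, applied to $A_Z$, the function $c_{xy}$ is continuous on the relatively open set where $\pi([x,y])\neq0$.

Now let $\pi_0\in Z\cap O_x\cap O_y$ be arbitrary. A vector space is not the union of two proper subspaces, so there is $z\in E$ with
\begin{equation}\label{E:z}
\pi_0([x,z])\neq0,\qquad \pi_0([z,y])\neq0.
\end{equation}
These conditions persist near $\pi_0$, and there $c_{xy}=c_{xz}c_{zy}$. Thus $c_{xy}$ is continuous on all of $Z\cap O_x\cap O_y$.

As a set, let $L=(Z\cap O_E)\times\C$, with the usual inner product in each fibre. Put $\varphi(x)(\pi)=(\pi,\lam_\pi(x))$ for $\pi\in Z\cap O_x$. The functions $\la\varphi(x),\varphi(y)\ra=c_{xy}$ are continuous. Hence $L$ has a topology which makes it a Hermitian line bundle and each $\varphi(x)$ a unit section.

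The module $L\ot N$ is the closed span of the elements $(g\varphi(x))\ot x^\sharp$, where $x\in E$ and $g\in C_b(Z\cap O_x)$. Define
\[
U\bigl((g\varphi(x))\ot x^\sharp\bigr)=g\cdot(Tx)|_Z .
\]
By \eqref{E:cocycle} and \eqref{E:twist},
\[
\bigl[g\cdot(Tx)|_Z,\ h\cdot(Ty)|_Z\bigr]
=(\ol g h c_{xy})\cdot[x^\sharp,y^\sharp]
=\bigl[(g\varphi(x))\ot x^\sharp,\ (h\varphi(y))\ot y^\sharp\bigr].
\]
Therefore $U$ is well defined, and it extends by linearity and continuity to an $A_Z$-isometry $L\ot N\to F_Z$. Taking $g=1$ gives the required formula for $T$.
\end{proof}

Our last lemma is a standard topological fact. We include the proof because $\hA$ need not be Hausdorff.

\begin{lemma}\label{L:ed}
Let $O$ be an open subset of an extremally disconnected space $X$. Every continuous function $g:O\to\T$ extends to a continuous function $X\to\T$, and every Hermitian line bundle over $O$ is trivial.
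\end{lemma}

\begin{proof}
Disjoint open subsets of $X$ have disjoint closures. Applying this to the preimages of disjoint open arcs, we see that $g$ cannot have two different cluster values at a point of $\ol O$. Since $\T$ is compact, $g$ has a limit at each point of $\ol O$. Since $\T$ is regular, these limits define a continuous function on $\ol O$. We extend it by $1$ outside the clopen set $\ol O$.

Given a line bundle over $O$, take a maximal family of pairwise disjoint nonempty open sets over which it is trivial. Their union $G$ is dense in $O$ and carries a unit section $s$. If $N\subset O$ is a trivializing open set, then by the first part $s$ extends from $G\cap N$ to a unit section over $N$. By density these extensions agree on overlaps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\Omega$ be an open set of one-dimensional representations. All commutators of $A$ vanish on $\Omega$, and hence on $\ol\Omega$. So $A_{\ol\Omega}$ is commutative. Suppose that $T$ is of unitary type on $\hA\setminus\Omega$ and of antiunitary type on $\ol\Omega$. By \eqref{E:twist}, for each $\pi$ the operator $\pi([Tx,Ty])$ is a unimodular multiple of $\pi([x,y])$ or, when $\dim H_\pi=1$, of its complex conjugate. Thus \eqref{E:W} holds in every irreducible representation, and so it holds in $A$.

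Conversely, let $T$ be a Wigner map. Put
\[
\Delta(x,y,z)=[x,y][y,z][z,x],\qquad \Delta'(x,y,z)=\Delta(Tx,Ty,Tz),
\]
and
\[
\Omega=\{\pi\in\hA:\ \pi(\Delta'(x,y,z))\neq\pi(\Delta(x,y,z))\text{ for some }x,y,z\in E\}.
\]
This is an open subset of $O_E$. If \eqref{E:lin} holds at $\pi$, then $\pi\circ\Delta'=\pi\circ\Delta$. If the second alternative of Lemma \ref{L:fibre} holds, then $\pi\circ\Delta'=\ol{\pi\circ\Delta}$.

Whenever $\dim H_\pi=1$ and $\dim E_\pi\geq2$, the function $\pi\circ\Delta$ takes a nonreal value. Indeed, let $\eta_1,\eta_2\in E_\pi$ be orthonormal. By Lemma \ref{L:trans}(i) we can choose $x,y,z$ which send a unit vector of $H_\pi$ to $\eta_1$, $\eta_1+\eta_2$ and $\eta_1+i\eta_2$, respectively. Then $\pi(\Delta(x,y,z))=1+i$.

It follows that $\Omega$ is exactly the set of points at which the second alternative of Lemma \ref{L:fibre} holds. In particular, it consists of one-dimensional representations. At every point of $O_E\setminus\Omega$ we have \eqref{E:lin}, so $T$ is of unitary type on $\hA\setminus\Omega$ by Lemma \ref{L:glue}.

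To apply Lemma \ref{L:glue} to $\ol\Omega$, we need \eqref{E:anti} also at the points $\pi\in O_E\cap(\ol\Omega\setminus\Omega)$. At such a point $\dim H_\pi=1$. The elements $\Delta'(x,y,z)-\Delta(x,y,z)^*$ vanish on $\Omega$, and hence at $\pi$. Since also $\pi\circ\Delta'=\pi\circ\Delta$, the function $\pi\circ\Delta$ is real-valued. Therefore $\dim E_\pi=1$, and we can regard each $x(\pi)$ as a complex number $t_x$, with $\pi([x,y])=\ol{t_x}t_y$. Replacing $\lam_\pi(x)$ by $\lam_\pi(x)t_x/\ol{t_x}$ whenever $t_x\neq0$ turns \eqref{E:lin} into \eqref{E:anti}. So $T$ is of antiunitary type on $\ol\Omega$. This proves the first assertion.

The set $\Omega$ is the spectrum of a commutative ideal. If $A$ has no nonzero commutative ideal, then $\Omega=\emptyset$, and we obtain \eqref{E:form}.

We turn to (a). From \eqref{E:form} we get
\[
[Tx,Ty]=\la\varphi(x),\varphi(y)\ra\cdot[x,y].
\]
Thus $T$ determines $\la\varphi(x),\varphi(y)\ra$ wherever $\pi([x,y])\neq0$. Using a vector $z$ as in \eqref{E:z}, we see that $T$ determines this function on all of $O_x\cap O_y$. These are the transition functions of $L$ for the cover $\{O_x\}$, so $L$ is unique up to isomorphism. It is trivial over each $O_x$. On the other hand, if $L$ is any bundle with a unit section $\varphi(x)$ over each $O_x$, then $x\mapsto\varphi(x)\ot x$ is a Wigner map $E\to L\ot E$ with bundle $L$.

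For (b), suppose first that \eqref{E:untwisted} holds. The argument just given shows that
\begin{equation}\label{E:coboundary}
\la\varphi(x),\varphi(y)\ra=\ol{\psi(x)}\psi(y)\qquad\text{on }O_x\cap O_y.
\end{equation}
Hence the sections $\ol{\psi(x)}\varphi(x)$ agree on overlaps and define a global unit section. Conversely, if $s$ is a global unit section, then $\psi(x)=\la s,\varphi(x)\ra$ satisfies \eqref{E:coboundary}. So $U_0x=\ol{\psi(x)}\cdot Tx$ defines an $A$-isometry, and \eqref{E:untwisted} holds.
\end{proof}

Let us verify the two examples mentioned before Theorem \ref{T:central}. If $A$ is prime, then every nonempty open subset of $\hA$ is dense. If $A$ is a von Neumann algebra and $I$ is an ideal, then the $\sigma$-weak closure of $I$ is $qA$ for a central projection $q$. Since $I$ is essential in $qA$, the closure of $\widehat I$ is the clopen set $\widehat{qA}$. In both cases $\hA$ is extremally disconnected.

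\begin{proof}[Proof of Theorem \ref{T:central}]
A map of the stated form satisfies
\[
[Tx,Ty]=\varphi(x)^*\varphi(y)\bigl((1-p)[x,y]+p[y,x]\bigr),
\]
and this implies \eqref{E:W} because $pA$ is commutative.

Let $T$ be a Wigner map and let $\Omega$ be as in the preceding proof. The set $\ol\Omega$ is clopen. By (DH), its characteristic function is a central projection $p\in M(A)$, and $pA$ is commutative. Apply Lemma \ref{L:glue} to $\ol\Omega$ and to its complement. The two line bundles obtained are defined over open subsets of $\hA$, so they are trivial by Lemma \ref{L:ed}. Expressing the local unit sections in terms of global ones, we get continuous functions $\psi(x):O_x\to\T$ such that
\[
[Tx,Ty]=\bigl(\ol{\psi(x)}\psi(y)\bigr)\cdot\bigl((1-p)[x,y]+p[y,x]\bigr).
\]
By Lemma \ref{L:ed} and (DH), $\psi(x)$ extends to a central unitary $\varphi(x)$ of $M(A)$. Put $Ux=(Tx)\varphi(x)^*$. Then $[Ux,Uy]=(1-p)[x,y]+p[y,x]$. The right-hand side is additive in each variable, so $U(x+y)-Ux-Uy$ is orthogonal to itself. Hence $U$ is additive.

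For the last assertion we use the following example. Regard $A$ as a module over itself, with $[x,y]=x^*y$. Let $a,b\in A$ be nonzero positive elements with $O_a\cap O_b=\emptyset$, and put $w=a+b$. Define
\begin{equation}\label{E:flip}
Tw=a-b,\qquad Tx=x\quad(x\neq w).
\end{equation}
Since $\pi(Tx)=\pm\pi(x)$ for all $x$ and $\pi$, this is a Wigner map. We have
\[
[T(2w),Tw]=2(a^2-b^2),\qquad [2w,w]=[w,2w]=2(a^2+b^2).
\]
So if $T$ has the form \eqref{E:central}, then the continuous function $\varphi(2w)^*\varphi(w)$ on $\hA$ equals $1$ on $O_a$ and $-1$ on $O_b$.

Now let $A$ be separable, and let $O\subset\hA$ be open, nonempty and not dense. Every ideal of $A$ has a strictly positive element, so we can arrange that $O_a=O$ and $O_b=\hA\setminus\ol O$. The above function is then $1$ on $\ol O$ and $-1$ elsewhere. Hence $\ol O$ is open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prime}]
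Assume (i). Any two nonempty open subsets of $\hA$ meet, so every continuous complex function on $\hA$ is constant. Thus in Theorem \ref{T:central} the $\varphi(x)$ are scalars and $p\in\{0,1\}$. If $p=1$, then $A$ is commutative and prime, so $A\cong\C$. Therefore $p=0$, and (ii) follows. Clearly (ii) implies (iii).

Assume that (i) fails. If $A$ is not prime, then there are nonzero positive $a,b\in A$ with $O_a\cap O_b=\emptyset$. The Wigner map \eqref{E:flip} cannot have scalar phases, since $\varphi(2w)^*\varphi(w)$ would have to take both values $1$ and $-1$. If $A=\C$, then coordinatewise conjugation on $\C^2$ is a Wigner map which does not preserve $\Delta$, whereas every map of the form in (ii) does. In both cases (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
We construct a nontrivial line bundle which becomes trivial when any single point of a large projective space is removed.

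Let $Y=\C P^{2d}$ and let $W_0$ be its hyperplane bundle. The Euler class $c_1(W_0)^{2d}$ of $W_0^{\oplus 2d}$ is nonzero. Hence any $2d$ continuous sections of $W_0$ have a common zero.

Let $M$ be the closed M\"obius band. By the Hahn--Mazurkiewicz theorem there is a path whose image is $Y$. Running through it forwards and then backwards, we get a null-homotopic continuous surjection $\gamma:\partial M\to Y$. Let
\[
X=Y\cup_\gamma M .
\]
This is a compact metrizable space which contains $Y$ as a closed subspace. Since $\gamma$ is null-homotopic, it extends to $M$, and so there is a retraction $r:X\to Y$. Put $W=r^*W_0$.

Collapsing $Y$ to a point $*$ gives a quotient map $q:X\to M/\partial M=\R P^2$. As $H^2(\R P^2;\mathbb Z)=\mathbb Z/2$, there is a nontrivial Hermitian line bundle $L_0$ over $\R P^2$ with $L_0\ot L_0$ trivial. Put $L=q^*L_0$. A fixed unit vector $v$ in the fibre of $L_0$ at $*$ gives a unit section of $L$ over $Y$, which we also denote by $v$.

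\emph{The bundle $L$ is nontrivial.} Suppose that $s$ is a unit section over $X$. Since $Y$ is simply connected, $s=e^{ih}v$ on $Y$ for some continuous $h:Y\to\R$. Extend $h$ to $X$ by Tietze's theorem. Then $e^{-ih}s$ equals $v$ on $Y$, so it descends to a unit section of $L_0$. This is a contradiction.

\emph{The bundle $L$ is trivial over $X\setminus\{y\}$ for every $y\in Y$.} The pullback of $L$ to $M$ has a unit section $\sigma$, because $M$ is homotopy equivalent to a circle. Put $M_y=M\setminus\gamma^{-1}(y)$. Since $\gamma$ is surjective, $\partial M\cap M_y$ is contained in a circle with a point removed. Hence $v=e^{ih}\sigma$ on $\partial M\cap M_y$ for some continuous real function $h$. This set is closed in the metric space $M_y$, so $h$ extends continuously to $M_y$. The sections $e^{ih}\sigma$ over $M_y$ and $v$ over $Y\setminus\{y\}$ are compatible with the gluing. The open set $X\setminus\{y\}$ carries the quotient topology from $M_y\sqcup(Y\setminus\{y\})$. So these sections define a unit section over $X\setminus\{y\}$.

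Let $A=C(X,M_d(\C))$, so that $\hA=X$. For a Hermitian vector bundle $G$ over $X$, let $\Gamma(G)$ be the space of continuous sections of $\operatorname{Hom}(\C^d,G)$, with
\[
(xa)(t)=x(t)a(t),\qquad [x,x'](t)=x(t)^*x'(t) \qquad(t\in X).
\]
This is a finitely generated projective Hilbert $A$-module, and $O_x=\{t:x(t)\neq0\}$.

Let $G$ be either $W$ or $W\oplus(L\ot W)$. Since $L$ is trivial over $Y$, the restriction to $Y$ of an element $x$ of $\Gamma(G)$ or of $\Gamma(L\ot G)$ consists of at most $2d$ sections of $W_0$. So $x$ vanishes at some point of $Y$, and therefore $L$ is trivial over $O_x$.

For each open set $O$ over which $L$ is trivial, fix a unit section $s_O$ over $O$. Define $S:\Gamma(G)\to\Gamma(L\ot G)$ by
\[
(Sx)(t)=s_{O_x}(t)\ot x(t)\quad (t\in O_x),\qquad (Sx)(t)=0\quad(t\notin O_x).
\]
The section $Sx$ is continuous because $\|(Sx)(t)\|=\|x(t)\|$. We have $O_{Sx}=O_x$. The map $S$ is bijective: the preimage of $z$ is the section which vanishes off $O_z$ and satisfies $z=s_{O_z}\ot S^{-1}z$ on $O_z$. Finally,
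\[
[Sx,Sx']=\la s_{O_x},s_{O_{x'}}\ra\cdot[x,x'].
\]
So $S$ is a Wigner map. The transition functions which it determines are those of $L$, so its line bundle is $L$.

For (a), take $G=W$, $E=\Gamma(W)$ and $F=\Gamma(L\ot W)$. If $e_{11}$ is the first matrix unit, an $A$-isometry $E\to F$ restricts to a $C(X)$-linear, pointwise isometric map $Ee_{11}\to Fe_{11}$. These are the spaces of sections of the line bundles $W$ and $L\ot W$. We would get $W\cong L\ot W$, contrary to the nontriviality of $L$.

For (b), take $G=W\oplus(L\ot W)$ and $E=\Gamma(G)$. Since $L\ot L$ is trivial, there is a unitary bundle isomorphism $L\ot G\to G$. Composing $S$ with it, we obtain a bijective Wigner map $T:E\to E$ whose line bundle is $L$. As $d\geq2$, the algebra $A$ has no nonzero commutative ideal. By Theorem \ref{T:main}(b), $T$ is not of the form \eqref{E:untwisted}.
\end{proof}

\end{document}
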